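\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ul}[1]{\underline{#1}}
\allowdisplaybreaks

\begin{document}

\title{Optimal weak convergence rates for Euler-type approximations of semilinear stochastic evolution equations under minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Euler-type approximations of semilinear parabolic stochastic evolution equations with nonlinear diffusion coefficients, Jentzen and Kurniawan obtained the weak order $1-\gamma-\varepsilon$. Here $\gamma\in[0,\frac12]$ measures the spatial roughness of the coefficients, and the coefficients and the test function have five bounded derivatives. Later work reached Nemytskii coefficients with three derivatives for $\gamma=\frac12$, again with a loss of $\varepsilon$. We prove that for every $\gamma\in(0,1)$ the weak order is $1-\gamma$, without any loss, as soon as the coefficients and the test function have Lipschitz continuous first derivatives. More generally, $\beta$-H\"older continuous first derivatives give the order $(1-\gamma)(1+\beta)/2$, and this order is optimal for all $\gamma\in(0,1)$ and $\beta\in(0,1]$. For $\gamma=0$ a logarithm appears, and we show that for $\beta=1$ its exponent cannot be lowered. Nemytskii coefficients are covered. The proof uses no Kolmogorov equation. It rests on one Gaussian integration by parts, preceded by a rotation of the noise whose angle depends on the time scale.
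\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the weak error of time discretizations of semilinear parabolic stochastic evolution equations (SEEs). We begin with the known results and then state our main theorem. Debussche~\cite{Deb} proved that the weak order of the linear-implicit Euler method is essentially twice its strong order, under a hypothesis which in effect forces the diffusion coefficient to be affine. This hypothesis was removed by Conus, Jentzen \& Kurniawan~\cite{CJK} for spectral Galerkin approximations and by Jentzen \& Kurniawan~\cite{JK} for time discretizations.

To describe these results and ours we use a special case of the setting in Subsection~\ref{sec:setting}. Let $H$ and $U$ be separable real Hilbert spaces, let $T>0$ and $\xi\in H$, and let $W$ be a cylindrical Wiener process on $U$. Let $A$ generate an exponentially stable analytic $C_0$-semigroup on $H$, and let $H_r$, $r\in\R$, be the fractional power spaces of $-A$. For $\gamma\in[0,1)$ let $\G_H$ be the Banach space of all $(y,b)\in H_{-1}\times L(U,H_{-1})$ with
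\begin{equation}\label{eq:G}
\|(y,b)\|_{\G_H}=\sup_{t\in(0,1]}\big[t^{\gamma}\|e^{tA}y\|_H+t^{\gamma/2}\|e^{tA}b\|_{HS(U,H)}\big]<\infty .
\end{equation}
This space contains $H_{-\gamma}\times HS(U,H_{-\gamma/2})$ continuously. Given a Lipschitz continuous map $(F,B)\colon H\to\G_H$, let $X$ be the mild solution of
\begin{equation}\label{eq:SEE}
dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad t\in[0,T],\qquad X_0=\xi .
\end{equation}
For $N\in\N$ and $h=T/N$ define $Y^N_0=\xi$ and
\begin{equation}\label{eq:scheme}
Y^N_{n+1}=S\big(Y^N_n+hF(Y^N_n)\big)+SB(Y^N_n)\big(W_{(n+1)h}-W_{nh}\big),
\end{equation}
where $S=(I-hA)^{-1}$ (linear-implicit Euler method) or $S=e^{hA}$ (exponential Euler method).

Theorem~1.1 in~\cite{JK} gives the weak order $1-\gamma-\varepsilon$ for $\gamma\le\frac12$, provided that $F$, $B$ and the test function have five bounded derivatives. For $\gamma>\frac12$, Proposition~8.1 in~\cite{JK} only gives orders below $(1-\gamma)/(10\gamma-4)$. For the heat equation with space-time white noise and Nemytskii coefficients, where $\gamma=\frac12$, the order $\frac12-\varepsilon$ was obtained by Hefter, Jentzen \& Kurniawan~\cite{HJK} with four Lipschitz continuous derivatives and by Br\'ehier \& Debussche~\cite{BD} with three derivatives. The recent articles~\cite{CHLW,ZZC} add jumps and an Allen--Cahn drift, respectively. They concern trace class noise and also use three derivatives. Two derivatives suffice in Andersson, Kruse \& Larsson~\cite{AKL}, where the noise is additive and an $\varepsilon$ is again lost.

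We write $C^{1,\beta}_b$ for the class of Fr\'echet differentiable maps whose derivative is bounded and globally $\beta$-H\"older continuous. Our main result, a special case of Theorem~\ref{thm:general} below, reads as follows.

\begin{theorem}\label{thm:main}
In the above setting let $\gamma\in[0,1)$, $\beta\in(0,1]$, $(F,B)\in C^{1,\beta}_b(H,\G_H)$ and $\varphi\in C^{1,\beta}_b(H,\R)$. Then there is a $C\in\R$ such that both methods in~\eqref{eq:scheme} satisfy, for all $N\in\N$,
\begin{equation}
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\le
\begin{cases}
C\,N^{-(1-\gamma)(1+\beta)/2}&\text{if }\gamma\in(0,1),\\[1mm]
C\,\big(N^{-1}\log(2N)\big)^{(1+\beta)/2}&\text{if }\gamma=0 .
\end{cases}
\end{equation}
\end{theorem}

For $\beta=1$ and $\gamma>0$ the bound is $CN^{-(1-\gamma)}$. Theorem~1.1 in~\cite{JK} follows by taking $H_\iota$ for $H$ and $\gamma+\varepsilon$ for $\gamma$. The theorem is optimal in the following respects.
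\begin{enumerate}[(a)]
\item The range $\gamma<1$ cannot be enlarged. For $\gamma=1$ the linear equation in Subsection~\ref{sec:lower1} has no $H$-valued solution.
\item For all $\gamma\in(0,1)$ and $\beta\in(0,1]$ the bound is attained, whether the limited smoothness sits in $\varphi$, in $F$, or in $B$ (Proposition~\ref{prop:lower1}). Further derivatives do not improve the order $1-\gamma$, by~\cite[Corollary~9.8]{JK} with $\delta=\frac\gamma2-\frac14$.
\item For $\gamma=0$ and $\beta=1$ the factor $\log(2N)$ cannot be replaced by a smaller power of it (Proposition~\ref{prop:lower2}).
\end{enumerate}
The example in (c) uses the linear-implicit method and a non-self-adjoint $A$. For $\gamma=0$ we do not know whether the logarithm is needed when $\beta<1$, when $A$ is self-adjoint, or for the exponential method.

We now sketch the proof for $\gamma>0$. Put $\alpha=(1-\gamma)/2$, which is the strong order. We compare $Y^N$ with the exponential Euler approximation of step size $\tau=h/2$ and linearize the equation for the difference. The Taylor remainders are of size $\tau^{\alpha(1+\beta)}$. What is left is the response of the linearized equation to a stochastic forcing which has size $\tau^\alpha$ and oscillates on the time scale $\tau$. We must gain a further factor $\tau^{\alpha\beta}$, although the coefficients of the linearized equation are only H\"older continuous functions of the noise. To this end we rotate the noise towards an independent copy, by an angle of order one on the finest Haar scale and by decreasing angles on the coarser scales. This moves the solution by no more than $\tau^\alpha$. Averaging over the copy therefore makes the coefficients smooth at the price $\tau^{\alpha\beta}$, and one integration by parts then gains the same factor (Proposition~\ref{prop:key}).

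Combining a linear error equation with Malliavin duality is an idea of Cl\'ement, Kohatsu-Higa \& Lamberton~\cite{CKL}, developed for SEEs with additive noise in~\cite{AKL}. Integration by parts at the level of the time-discrete problem is used in~\cite{BD}. Gaussian rotations as a means of estimating Banach space valued functions go back to Maurey and Pisier; see~\cite{P86}. The new ingredient here is the smoothing of the linearized equation by a rotation that depends on the time scale.

\subsection{Examples}

In both examples $\mathcal O$ is a bounded smooth domain, $A$ is the Dirichlet Laplacian with heat kernel $\mathsf k_t$, and $f_1,f_2,f_3\in C^{1,\beta}_b(\R,\R)$. We apply Theorem~\ref{thm:general} with $U=L^2(\mathcal O)$, $V=L^\nu(\mathcal O)$ and $E=L^{2\nu}(\mathcal O)$, where $\nu\in[2,\infty)$ and $\xi\in E$. The Nemytskii operators of the $f_i$ are G\^ateaux differentiable on $E$, with strongly continuous derivatives, and
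\begin{equation}\label{eq:nem}
\|(f_i'(v_1)-f_i'(v_2))v\|_V\le C\|v_1-v_2\|_E^\beta\|v\|_E .
\end{equation}
The radonifying norm of an operator $b\colon U\to L^\mu(\mathcal O)$ is equivalent to $\|(\sum_i|bu_i|^2)^{1/2}\|_{L^\mu}$, where $(u_i)$ is an orthonormal basis of $U$.

\subsubsection{Space-time white noise}

Let $\mathcal O=(0,1)$ and consider
\begin{equation}
dX_t=\big[\partial_x^2X_t+f_1(X_t)+\partial_xf_2(X_t)\big]\,dt+f_3(X_t)\,dW_t .
\end{equation}
For $v\in L^\mu$, $\mu\in[2,\infty)$, we have $\|e^{tA}\partial_xv\|_{L^\mu}\le Ct^{-1/2}\|v\|_{L^\mu}$ and
\[
\sum\nolimits_i|e^{tA}(vu_i)|^2=\int\mathsf k_t(\cdot,y)^2v(y)^2\,dy\le Ct^{-1/2}e^{tA}(v^2).
\]
Together with~\eqref{eq:nem} this verifies~\eqref{eq:HG} below for $\gamma=\frac12$. The weak error is thus $O(N^{-(1+\beta)/4})$ for all test functions as in~\eqref{eq:Hphi}. For $\beta=1$ we obtain $O(N^{-1/2})$. This removes the $\varepsilon$ from the results of~\cite{BD,HJK}, under weaker smoothness assumptions, and it matches the lower bound in~\cite[Corollary~9.8]{JK}. The parabolic Anderson model is included.

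\subsubsection{Riesz noise}

Let $\mathcal O\subset\R^n$, let $0<\zeta<\min\{2,n\}$, and let $Q$ be the integral operator on $U$ with kernel $|y-y'|^{-\zeta}$. Consider
\begin{equation}
dX_t=[\Delta X_t+f_1(X_t)]\,dt+f_3(X_t)\,Q^{1/2}dW_t ;
\end{equation}
cf.~\cite{BCQU} for an exponential integrator for such noise. The inequality $2|v(y)v(y')|\le v(y)^2+v(y')^2$ and the Gaussian bound for $\mathsf k_t$ give
\[
\sum\nolimits_i|e^{tA}(vQ^{1/2}u_i)|^2=\iint\frac{\mathsf k_t(\cdot,y)\mathsf k_t(\cdot,y')v(y)v(y')}{|y-y'|^{\zeta}}\,dy\,dy'\le Ct^{-\zeta/2}e^{tA}(v^2).
\]
Hence $\gamma=\zeta/2$, and for $\beta=1$ the weak order is $1-\zeta/2$. For $\zeta>1$ this lies beyond the range $\gamma\le\frac12$.

\subsection{Notation}

For a Banach space $\cX$ we write $\|\cdot\|_{p,\cX}$ for the norm of $L^p(\mathbb P;\cX)$. For a finite sequence $f=(f_m)$ of random variables we put $\|f\|_{p,\cX}=\max_m\|f_m\|_{p,\cX}$. By $R_\cX$ we denote the space of radonifying operators from $U$ to $\cX$, which is $HS(U,\cX)$ if $\cX$ is a Hilbert space. We set
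\[
\alpha=\frac{1-\gamma}2,\qquad \rho_\delta(s)=\min\Big\{1,\frac\delta s\Big\},\qquad
r_N=\begin{cases}N^{-(1-\gamma)}&\text{if }\gamma>0,\\ N^{-1}\log(2N)&\text{if }\gamma=0,\end{cases}
\]
with $\rho_\delta(0)=1$. The symbols $\lesssim$ and $O(\cdot)$ hide constants which may depend on $E,V,A,T,\xi,\gamma,\beta,L,q$ from Subsection~\ref{sec:setting} and on the exponents at hand. They never depend on the step size or on $U$.

\subsection{General setting}\label{sec:setting}

The following is assumed in Sections~\ref{sec:strong}--\ref{sec:weak}. Let $U,W,T,\gamma,\beta$ be as above. Let $E\subseteq V$ be separable UMD Banach spaces of type~2, the embedding being continuous, and let $\xi\in E$. Let $A$ generate an exponentially stable analytic $C_0$-semigroup on $V$ which restricts to a semigroup of the same kind on $E$. Let $V_{-1}$ be the completion of $V$ under $\|A^{-1}\cdot\|_V$. For $\cX\in\{E,V\}$ define $\G_\cX\subseteq V_{-1}\times L(U,V_{-1})$ by~\eqref{eq:G}, with $\cX$ and $R_\cX$ in place of $H$ and $HS(U,H)$.

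Let $L,q\ge0$. Let $G=(F,B)\colon E\to\G_E$ be G\^ateaux differentiable, with $(x,v)\mapsto G'(x)v$ continuous and $\|G(0)\|_{\G_E}\le L$, and let $\varphi\in C^1(E,\R)$. Assume for all $x,y,v\in E$ and $\cX\in\{E,V\}$ that
\begin{equation}\label{eq:HG}
\|G'(x)v\|_{\G_\cX}\le L\|v\|_\cX,\qquad \|(G'(x)-G'(y))v\|_{\G_V}\le L\|x-y\|_E^\beta\|v\|_E,
\end{equation}
\begin{equation}\label{eq:Hphi}
\begin{split}
|\varphi'(x)v|&\le L(1+\|x\|_E)^q\|v\|_V,\\
|(\varphi'(x)-\varphi'(y))v|&\le L(1+\|x\|_E+\|y\|_E)^q\|x-y\|_E^\beta\|v\|_E .
\end{split}
\end{equation}
Theorem~\ref{thm:main} corresponds to $E=V=H$ and $q=0$.

We use two standard inequalities (see~\cite{P16} and~\cite[Corollary~3.10]{NVW}). For $p\in[2,\infty)$, $\cX\in\{E,V\}$, martingale differences $(\eta_k)$ and predictable $\Phi$,
\begin{equation}\label{eq:BDG}
\Big\|\sum_k\eta_k\Big\|_{p,\cX}^2\lesssim\sum_k\|\eta_k\|_{p,\cX}^2,\qquad
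\Big\|\int_0^T\Phi_s\,dW_s\Big\|^2_{p,\cX}\lesssim\int_0^T\|\Phi_s\|_{p,R_\cX}^2\,ds .
\end{equation}
By~\eqref{eq:BDG} and the contraction principle in the norm $\sup_te^{-\lambda t}\|\cdot\|_{p,E}$ with $\lambda$ large, \eqref{eq:SEE} has a unique mild solution $X$ with $\sup_t\|X_t\|_{p,E}\lesssim1$. We define $Y^N$ by~\eqref{eq:scheme}, and we write $Z^M$ for the exponential Euler approximation with $M$ steps.

\section{Strong a priori estimates for SPDEs}\label{sec:strong}

This section collects the deterministic and strong estimates that we need. They are of a familiar type, but we need them without loss in the exponents. For $a\in[0,1)$, $\kappa\in\{1,2\}$, $t\in(0,T]$ and $\delta>0$ we have
\begin{equation}\label{eq:int}
\int_0^t\frac{\rho_\delta(s)^\kappa}{(t-s)^{a}}\,ds\le\int_0^t\frac{\rho_\delta(s)^\kappa}{s^{a}}\,ds\lesssim
\begin{cases}\delta^{1-a}&\text{if }a+\kappa>1,\\ \delta\log(2+T/\delta)&\text{otherwise.}\end{cases}
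\end{equation}
The first inequality is the rearrangement inequality. For $a=\gamma$, $\kappa=1$ and $\delta=T/N$ the right hand side is $O(r_N)$. We also apply~\eqref{eq:int} to Riemann sums dominated by these integrals.

\subsection{Estimates for the discrete evolution operators}

Let $\sigma_n$ be a random variable with the gamma density $s^{n-1}e^{-s}/(n-1)!$. Its mean and variance equal $n$, and $(I-hA)^{-n}=\E[e^{h\sigma_nA}]$. The densities of $\sigma_1,\dots,\sigma_\ell$ add up to $\mathbb P(\sigma_\ell>s)$. Hence every bounded continuous $\Psi$ satisfies
\begin{equation}\label{eq:gamma}
h\sum_{n=1}^\ell\E[\Psi(h\sigma_n)]=\E\int_0^{h\sigma_\ell}\Psi(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\|\cdot\|$ be the norm of $E$, $V$, $R_E$ or $R_V$, let $a\in[0,1)$, and let $y$ be a vector or an operator such that $\Psi(t)=e^{tA}y$ satisfies $\|\Psi(t)\|\le t^{-a}$ for $t\in(0,1]$. Let $S$ be either operator in~\eqref{eq:scheme}. Then, for $0<s\le t$ and $n,\ell\in\N$,
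\begin{enumerate}[(i)]
\item $\|\Psi(t)-\Psi(s)\|\lesssim s^{-a}\rho_{t-s}(s)$,
\item $\|S^ny-\Psi(nh)\|\lesssim n^{-1}(nh)^{-a}$,
\item $\|\sum_{n=1}^\ell S^ny-h^{-1}\int_0^{\ell h}\Psi(t)\,dt\|\lesssim1$ if $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Analyticity and exponential stability give $\|\Psi^{(i)}(t)\|\lesssim t^{-a-i}$ for $t>0$ and $i\le2$. This proves (i). Item (ii) is trivial for $S=e^{hA}$. For the other method, Taylor's formula for $s\ge n/2$ and the triangle inequality for $s<n/2$ show that
\[
\|\Psi(hs)-\Psi(hn)-h(s-n)\Psi'(hn)\|\lesssim(nh)^{-a}\big(\tfrac sn-1\big)^2\big(1+(\tfrac ns)^a\big).
\]
We put $s=\sigma_n$ and take expectations. Then (ii) follows from $\E(\sigma_n/n-1)^2=1/n$ and
\[
\E\big[(\tfrac{\sigma_n}n-1)^2(\tfrac n{\sigma_n})^a\big]=\frac{n^a\,\Gamma(n-a)}{\Gamma(n)}\cdot\frac{n-a+a^2}{n^2}\lesssim\frac1n .
\]
For $S=e^{hA}$, (iii) holds because the trapezoidal rule for $s\mapsto\Psi(hs)$ on $[n,n+1]$ has error $O(n^{-2})$. For the other method, $\|\Psi(t)-\Psi(\ell h)\|\lesssim|t-\ell h|/(\ell h)$ for all $t>0$, so
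\[
h^{-1}\int_{\ell h}^{h\sigma_\ell}\Psi(t)\,dt=(\sigma_\ell-\ell)\Psi(\ell h)+O\big((\sigma_\ell-\ell)^2/\ell\big).
\]
Taking expectations and using~\eqref{eq:gamma} gives (iii).
\end{proof}

\subsection{Strong bounds for the approximations}

Let $M\in\N$ and $\tau=T/M$. For adapted $g_k=(y_k,b_k)\in\G_\cX$, Lemma~\ref{lem:kernel}, \eqref{eq:BDG} and the Cauchy--Schwarz inequality show that both methods with step size $\tau$ satisfy
\begin{equation}\label{eq:conv}
\Big\|\sum_{k<m}S^{m-k}\big(\tau y_k+b_k(W_{(k+1)\tau}-W_{k\tau})\big)\Big\|_{p,\cX}^2\lesssim\tau\sum_{k<m}\frac{\|g_k\|^2_{p,\G_\cX}}{((m-k)\tau)^{\gamma}} .
\end{equation}
We combine this with the following Gronwall inequality for $a_0,\dots,a_M,c\in[0,\infty)$:
\begin{equation}\label{eq:gron}
a_m^2\lesssim c^2+\tau\sum_{k<m}\frac{a_k^2}{((m-k)\tau)^\gamma}\ \text{ for all }m\quad\Longrightarrow\quad\max_ma_m\lesssim c .
\end{equation}
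To prove it, consider $\max_me^{-\lambda m\tau}a_m^2$ and note that $\tau\sum_{n\ge1}(n\tau)^{-\gamma}e^{-\lambda n\tau}\le\int_0^\infty s^{-\gamma}e^{-\lambda s}\,ds$, which is small for large $\lambda$.

\begin{proposition}[Strong estimates]\label{prop:strong}
Let $p\in[2,\infty)$, $N,M\in\N$, $\tau=T/M$ and $0\le k<m\le M$. Then $\|Y^N\|_{p,E}\lesssim1$, $\|Z^M_m-X_{m\tau}\|_{p,E}\lesssim\tau^\alpha$, and
\begin{equation}\label{eq:reg}
\|Z^M_m-Z^M_k\|_{p,E}\lesssim((m-k)\tau)^\alpha+\min\Big\{1,\frac{m-k}{k+1}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from~\eqref{eq:conv} and~\eqref{eq:gron}. Let $0\le s<t\le T$ and $\delta=t-s$. We split the integrals in the mild formula for $X_t$ at time $s$. Lemma~\ref{lem:kernel}(i), \eqref{eq:BDG} and~\eqref{eq:int} give
\begin{equation}\label{eq:regX}
\|X_t-X_s\|_{p,E}\lesssim\rho_\delta(s)+\delta^\alpha+\Big(\int_0^su^{-\gamma}\rho_\delta(u)^2\,du\Big)^{1/2}\lesssim\rho_\delta(s)+\delta^\alpha .
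\end{equation}
Next, in the mild formula for $X_{m\tau}$, replace $e^{(m\tau-s)A}G(X_s)$ by $e^{(m-k)\tau A}G(X_{k\tau})$ for $s\in[k\tau,(k+1)\tau)$. By~\eqref{eq:regX} and Lemma~\ref{lem:kernel}(i), the square of the resulting error in $L^p(\mathbb P;E)$ is at most a constant times
\[
\int_0^{m\tau}(m\tau-s)^{-\gamma}\big[\tau^\alpha+\rho_\tau(s)+\rho_\tau(m\tau-s)\big]^2\,ds\lesssim\tau^{2\alpha}.
\]
Now~\eqref{eq:conv} and~\eqref{eq:gron} give the second bound. Together with~\eqref{eq:regX} it implies~\eqref{eq:reg}.
\end{proof}

\section{Weak estimates for the linearized equation}\label{sec:linear}

This section contains the core of the proof. Proposition~\ref{prop:key} bounds the weak response of the linearized scheme to a stochastic forcing in terms of an arbitrary rotation of the noise. In Corollary~\ref{cor:key} we choose the rotation.

\subsection{Setting}\label{sec:setting3}

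Let $U$ have finite dimension and orthonormal basis $(u_i)$. Fix $M\in\N$, put $\tau=T/M$, $P_m=e^{m\tau A}$ and $Z=Z^M$, and let $J\ge0$ be the least integer with $2^J\ge M$. Put $w_k=W_{(k+1)\tau}-W_{k\tau}$ for $k<M$. Add further independent variables with the same law to obtain $w=(w_k)_{0\le k<2^J}$, and let $w'$ be an independent copy of $w$. Matrices of size $2^J\times2^J$ act on the index $k$. Let $\cG_m=\sigma(w_0,\dots,w_{m-1})$. A sequence $(f_m)_{0\le m\le M}$ is called adapted if each $f_m$ is $\cG_m\vee\sigma(w')$-measurable.

For a sequence $g_k=(y_k,b_k)\in\G_E$ put
\[
(\cI g)_m=\sum_{k<m}P_{m-k}(\tau y_k+b_kw_k),
\]
so that $Z_m=P_m\xi+(\cI G(Z))_m$. Let $D_k=G'(Z_k)$. For an $E$-valued sequence $f$, let $\cT f$ be the solution $\eta$ of the pathwise linear recursion $\eta=f+\cI(D\eta)$. By~\eqref{eq:HG}, \eqref{eq:conv} and~\eqref{eq:gron}, adapted sequences satisfy
\begin{equation}\label{eq:T}
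\|\cI g\|_{p,\cX}\lesssim\|g\|_{p,\G_\cX},\qquad\|\cT f\|_{p,\cX}\lesssim\|f\|_{p,\cX},\qquad\cX\in\{E,V\}.
\end{equation}

A \emph{kernel} is a family $\psi=(\psi_{k,m})_{0\le k<m\le M}$ of $\cG_k$-measurable $R_E$-valued random variables with finite moments of all orders. We set $\psi_{k,m}=0$ for all other integers $k$, and define
\[
(\psi*v)_m=\sum_{k<m}\psi_{k,m}v_k,\qquad\cL(\psi)=\E\big[\varphi'(Z_M)\,(\cT(\psi*w))_M\big].
\]
One kernel is $z_{k,m}=P_{m-k}B(Z_k)$. Each $Z_m$ is a $C^1$ function $Z_m(w)$ of $w$. Differentiating the recursion shows that its derivative in a direction $v$ is
\begin{equation}\label{eq:DZ}
Z_m'(w)v=(\cT(z*v))_m .
\end{equation}

\subsection{Smoothing and integration by parts}

\begin{proposition}[Weak response to a stochastic forcing]\label{prop:key}
Let $\psi$ be a kernel and let $\Theta$ be a symmetric $2^J\times2^J$ matrix with eigenvalues in $(0,1]$. Put
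\[
\mathbf a=\|z*\Theta w'\|_{4,E},\qquad\mathbf b=\|\psi*w\|_{4,E}+\|\psi*\cot(\Theta)w'\|_{4,E}.
\]
Then $|\cL(\psi)|\lesssim\mathbf a^\beta\,\mathbf b$.
\end{proposition}

\begin{proof}
\emph{Step 1: rotation.} For $s\in[0,1]$ let
\[
w(s)=\cos(s\Theta)w+\sin(s\Theta)w',\qquad w'(s)=-\sin(s\Theta)w+\cos(s\Theta)w' .
\]
The pair $(w(s),w'(s))$ has the law of $(w,w')$, and $\frac d{ds}w(s)=\Theta w'(s)$. By~\eqref{eq:DZ}, $\frac d{ds}Z_m(w(s))$ therefore has the law of $(\cT(z*\Theta w'))_m$ for every $s$. Hence $Z^*_m=Z_m(w(1))$ has the law of $Z_m$ and satisfies $\|Z^*-Z\|_{4,E}\lesssim\mathbf a$, by~\eqref{eq:T}. With~\eqref{eq:HG}, \eqref{eq:Hphi} and H\"older's inequality we obtain, for every $E$-valued random variable $v$ and every $m$,
\begin{equation}\label{eq:holder}
\big\|(G'(Z^*_m)-G'(Z_m))v\big\|_{2,\G_V}+\E\big|(\varphi'(Z^*_M)-\varphi'(Z_M))v\big|\lesssim\mathbf a^\beta\|v\|_{4,E}.
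\end{equation}

\emph{Step 2: smoothed coefficients.} For $v\in E$ define
\[
\bar D_mv=\E[G'(Z_m^*)v\,|\,\cG_m],\qquad\bar\phi v=\E[\varphi'(Z_M^*)v\,|\,\cG_M],\qquad\phi=\varphi'(Z_M).
\]
The operators $\bar D_m$ inherit the first bound in~\eqref{eq:HG}. So the solution operator $\bar\cT$ of $\eta=f+\cI(\bar D\eta)$ also satisfies~\eqref{eq:T}. By~\eqref{eq:Hphi}, every $E$-valued random variable $v$ satisfies
\begin{equation}\label{eq:phi}
\E|\phi v|+\E|\bar\phi v|\lesssim\|v\|_{2,V}.
\end{equation}
Given $w$, the vector $w(1)$ is Gaussian with mean $\cos(\Theta)w$ and invertible covariance $\tau\sin^2(\Theta)$. We differentiate its density and then integrate over $w_m,w_{m+1},\dots$. This shows that $\bar D_m$ and $\bar\phi$ are $C^1$ functions of $w$ in the operator norm, of polynomial growth together with their derivatives. Let $\tilde w=\cot(\Theta)w'$, and let $\partial_{k,i}$ be the derivative with respect to the $i$-th coordinate $w_{k,i}$ of $w_k$. For $k<m\le M$ the same computation gives
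\begin{equation}\label{eq:mehler}
\tau(\partial_{k,i}\bar D_m)v=\E[\tilde w_{k,i}\,G'(Z_m^*)v\,|\,\cG_m],\qquad
\tau(\partial_{k,i}\bar\phi)v=\E[\tilde w_{k,i}\,\varphi'(Z_M^*)v\,|\,\cG_M].
\end{equation}

\emph{Step 3: the cost of smoothing.} Let $\eta=\cT(\psi*w)$ and $\bar\eta=\bar\cT(\psi*w)$. Then $\|\bar\eta\|_{4,E}\lesssim\mathbf b$ and $\eta-\bar\eta=\cT\cI((D-\bar D)\bar\eta)$. Since $\bar\eta_m$ is $\cG_m$-measurable,
\[
(D_m-\bar D_m)\bar\eta_m=\E[(G'(Z_m)-G'(Z_m^*))\bar\eta_m\,|\,\cG_m],
\]
and the analogous identity holds for $(\phi-\bar\phi)\bar\eta_M$. Hence~\eqref{eq:T}, \eqref{eq:holder} and~\eqref{eq:phi} yield
\begin{equation}\label{eq:step3}
|\cL(\psi)-\E[\bar\phi\bar\eta_M]|\le\E|\phi(\eta_M-\bar\eta_M)|+|\E[(\phi-\bar\phi)\bar\eta_M]|\lesssim\mathbf a^\beta\mathbf b .
\end{equation}

\emph{Step 4: integration by parts.} For $k<M$ let $\chi^{k,i}=\bar\cT((\psi_{k,m}u_i)_m)$. Then $\chi^{k,i}_m$ is $\cG_m$-measurable and vanishes for $m\le k$. As $\bar\cT$ is pathwise linear,
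\[
\bar\eta=\sum_{k,i}w_{k,i}\,\chi^{k,i},\qquad\tilde\eta:=\sum_{k,i}\tilde w_{k,i}\,\chi^{k,i}=\bar\cT(\psi*\tilde w).
\]
In particular $\|\tilde\eta\|_{4,E}\lesssim\mathbf b$ and $\E[\tilde\eta_m\,|\,w]=0$.

The variables $\psi_{k,m}$ do not depend on $w_k$. So for fixed $w_0,\dots,w_{k-1}$ the sequence $\chi^{k,i}$ is $C^1$ in the remaining variables, of polynomial growth together with its derivatives. Gaussian integration by parts in $w_{k,i}$ and~\eqref{eq:mehler} give
\begin{equation}\label{eq:ibp}
\E[\bar\phi\bar\eta_M]=\tau\sum_{k,i}\E\big[\partial_{k,i}(\bar\phi\chi^{k,i}_M)\big]=\E[\varphi'(Z_M^*)\tilde\eta_M]+\E[\bar\phi\,\vartheta_M],
\end{equation}
where $\vartheta=\tau\sum_{k,i}\partial_{k,i}\chi^{k,i}$. Since $\E[\varphi'(Z_M)\tilde\eta_M]=0$, the first term on the right is $O(\mathbf a^\beta\mathbf b)$ by~\eqref{eq:holder}.

For the second term we differentiate the recursion for $\chi^{k,i}$. The increment $w_k$ enters $\cI(\bar D\chi^{k,i})$ explicitly only through the summand with index $k$, and that summand vanishes because $\chi^{k,i}_k=0$. Thus
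\[
\partial_{k,i}\chi^{k,i}=\cI\big((\partial_{k,i}\bar D)\chi^{k,i}+\bar D\,\partial_{k,i}\chi^{k,i}\big).
\]
Summing over $k$ and $i$ gives $\vartheta=\bar\cT\cI g$, where, by~\eqref{eq:mehler} and $\E[\tilde\eta_m\,|\,w]=0$,
\[
g_m=\tau\sum_{k<m}\sum_i(\partial_{k,i}\bar D_m)\chi^{k,i}_m=\E\big[(G'(Z_m^*)-G'(Z_m))\tilde\eta_m\,\big|\,\cG_m\big].
\]
By~\eqref{eq:holder} and~\eqref{eq:T}, $\|\vartheta\|_{2,V}\lesssim\|g\|_{2,\G_V}\lesssim\mathbf a^\beta\mathbf b$. The assertion now follows from~\eqref{eq:phi}, \eqref{eq:step3} and~\eqref{eq:ibp}.
\end{proof}

\subsection{Choice of the rotation}

For $0\le j\le J$ let $\mathcal D_j$ be the partition of $\{0,\dots,2^J-1\}$ into intervals of length $2^j$, and let $Q_j$ be the operator that averages over these intervals. The Haar projections $\Pi_j=Q_j-Q_{j+1}$, $j<J$, and $\Pi_J=Q_J$ are mutually orthogonal and add up to the identity. They act on a kernel through its first index.

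\begin{lemma}[Temporal regularity of $z$]\label{lem:z}
For all $m$ and $j$ we have $\tau\sum_k\|(\Pi_jz)_{k,m}\|_{4,R_E}^2\lesssim(2^j\tau)^{1-\gamma}$.
\end{lemma}

\begin{proof}
We have $\|z_{k,m}\|_{4,R_E}\lesssim((m-k)\tau)^{-\gamma/2}$. This settles the case $j=J$, because $2^J\tau\ge T$. Let $j<J$ and $n=2^j$. Then $(\Pi_jz)_{k,m}$ is half the difference of the averages of $z_{\cdot,m}$ over two neighbouring intervals of length $n$. By Jensen's inequality it suffices to prove
\[
\tau\sum_{k\in\mathbb Z}\|z_{k+n,m}-z_{k,m}\|^2_{4,R_E}\lesssim(n\tau)^{1-\gamma}.
\]
There are at most $2n$ indices for which exactly one of $k$ and $k+n$ lies in $\{0,\dots,m-1\}$. They contribute $O(\tau\sum_{i=1}^n(i\tau)^{-\gamma})=O((n\tau)^{1-\gamma})$. If $0\le k<k+n<m$ and $i=m-k-n$, then
\[
z_{k+n,m}-z_{k,m}=P_i\big(B(Z_{k+n})-B(Z_k)\big)+(P_i-P_{i+n})B(Z_k).
\]
By~\eqref{eq:reg} and Lemma~\ref{lem:kernel}(i), the norm of this is at most a constant times
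\[
(i\tau)^{-\gamma/2}\big[(n\tau)^\alpha+\min\{1,\tfrac n{k+1}\}+\min\{1,\tfrac ni\}\big].
\]
We square, sum over $k$, and apply~\eqref{eq:int} with $\kappa=2$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $\psi$ be a kernel which satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $\sum_{I\in\mathcal D_j}\|\sum_{k\in I}\psi_{k,m}\|_{4,R_E}^2\lesssim\tau^{-\gamma}$ for all $j$ and $m$;
\item $\|\psi_{k,m}\|_{4,R_E}\lesssim((m-k)\tau)^{-\gamma/2}(k+1)^{-1}$ for all $k<m$.
\end{enumerate}
Then $|\cL(\psi)|\lesssim r_M^{(1+\beta)/2}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:key} it suffices to find $\Theta$ with $\mathbf a^2+\mathbf b^2\lesssim r_M$.

In case (i) take $\Theta=\sum_j\theta_j\Pi_j$ with $\theta_j^2=2^{-j(1-\gamma/2)}$. The vectors $w,\Pi_0w',\dots,\Pi_Jw'$ are independent, and $(\psi*\Pi_jw')_m=\sum_k(\Pi_j\psi)_{k,m}w_k'$. Applying~\eqref{eq:BDG} first in $j$ and then in $k$, we get for every kernel $\psi$ and all real $c_j$
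\begin{equation}\label{eq:haar}
\Big\|\Big(\psi*\sum\nolimits_jc_j\Pi_jw'\Big)_m\Big\|_{4,E}^2\lesssim\sum_jc_j^2\,\tau\sum_k\|(\Pi_j\psi)_{k,m}\|^2_{4,R_E}.
\end{equation}
Lemma~\ref{lem:z} thus gives $\mathbf a^2\lesssim\tau^{1-\gamma}\sum_{j=0}^J2^{-j\gamma/2}\lesssim r_M$. Since $\Pi_j\psi$ is $Q_j\psi$ minus an average of $Q_j\psi$ (or equals $Q_J\psi$), condition (i) implies
\[
\sum_k\|(\Pi_j\psi)_{k,m}\|_{4,R_E}^2\le4\sum_k\|(Q_j\psi)_{k,m}\|_{4,R_E}^2\lesssim2^{-j}\tau^{-\gamma}.
\]
Condition (i) with $j=0$ also gives $\|\psi*w\|^2_{4,E}\lesssim\tau^{1-\gamma}$. As $0<\cot\theta_j\le1/\theta_j$, \eqref{eq:haar} yields $\mathbf b^2\lesssim\tau^{1-\gamma}\sum_{j=0}^J2^{-j\gamma/2}\lesssim r_M$.

In case (ii) take the diagonal matrix with entries $\Theta_{kk}=(k+1)^{-1/2}$. Then~\eqref{eq:BDG} and~\eqref{eq:int} give
\[
\mathbf a^2+\mathbf b^2\lesssim\max_m\ \tau\sum_{k<m}((m-k)\tau)^{-\gamma}(k+1)^{-1}\lesssim r_M .\qedhere
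\]
\end{proof}

\section{Weak convergence rates for Euler-type approximations of SPDEs}\label{sec:weak}

We now use Corollary~\ref{cor:key} to compare two consecutive step sizes. The main result follows by summing these comparisons.

\subsection{Weak distance between consecutive step sizes}

\begin{proposition}\label{prop:step}
For both methods and all $N\in\N$ we have
\[
\big|\E[\varphi(Y^N_N)]-\E[\varphi(Z^{2N}_{2N})]\big|\lesssim r_N^{(1+\beta)/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: finite dimensional noise.} Let $\pi_d$ be finite rank orthogonal projections which increase to the identity of $U$. Replacing $B$ by $B\pi_d$ preserves all hypotheses, with the same $L$. Moreover, $b\pi_d\to b$ in $R_E$ for every $b\in R_E$. By induction over the time steps, the approximations with $B\pi_d$ converge to those with $B$ in every $L^p(\mathbb P;E)$. We may therefore work in the setting of Subsection~\ref{sec:setting3}, with $M=2N$ and $h=2\tau$.

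\emph{Step 2: the error equation.} Write $Y=Y^N$ and $\ul m=\lfloor m/2\rfloor$. For $0\le k<m\le M$ let
\[
K_{k,m}=\mathbf 1_{\{\ul k<\ul m\}}S^{\ul m-\ul k}-P_{m-k},\qquad\Delta_m=S^{\ul m}\xi-P_m\xi,\qquad\hat Y_m=Y_{\ul m}-\Delta_m,
\]
and put $\Delta_0=0$, $\hat Y_0=\xi$. Note that $|2(\ul m-\ul k)-(m-k)|\le1$. Items (i) and (ii) of Lemma~\ref{lem:kernel} thus give $\|\Delta_m\|_E\lesssim(m+1)^{-1}$ and, for $\|(y,b)\|_{\G_E}\le1$,
\begin{equation}\label{eq:K}
\|K_{k,m}y\|_E\lesssim\frac{((m-k)\tau)^{-\gamma}}{m-k},\qquad\|K_{k,m}b\|_{R_E}\lesssim\frac{((m-k)\tau)^{-\gamma/2}}{m-k}.
\end{equation}
Iterating~\eqref{eq:scheme} gives
\[
Y_{\ul m}=S^{\ul m}\xi+\sum_{k<m}(P_{m-k}+K_{k,m})\big(\tau F(Y_{\ul k})+B(Y_{\ul k})w_k\big).
\]
Consequently $\epsilon=\hat Y-Z$ satisfies
\begin{equation}\label{eq:err}
\epsilon=\cI\big(G(\hat Y)-G(Z)\big)+f+\psi^1*w+\psi^2*w,
\end{equation}
where
\begin{gather*}
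f_m=\tau\sum_{k<m}\big[K_{k,m}F(Y_{\ul k})+P_{m-k}(F(Y_{\ul k})-F(\hat Y_k))\big],\\
\psi^1_{k,m}=K_{k,m}B(Y_{\ul k}),\qquad\psi^2_{k,m}=P_{m-k}\big(B(Y_{\ul k})-B(\hat Y_k)\big).
\end{gather*}
For every $p\in[2,\infty)$, Proposition~\ref{prop:strong}, \eqref{eq:K} and~\eqref{eq:int} give $\|f\|_{p,E}\lesssim r_N$ and
\begin{equation}\label{eq:psi}
\|\psi^1_{k,m}\|_{p,R_E}\lesssim\frac{((m-k)\tau)^{-\gamma/2}}{m-k},\qquad\|\psi^2_{k,m}\|_{p,R_E}\lesssim\frac{((m-k)\tau)^{-\gamma/2}}{k+1}.
\end{equation}
By~\eqref{eq:BDG} and~\eqref{eq:int}, the last three terms in~\eqref{eq:err} are $O(\tau^\alpha)$ in the norm $\|\cdot\|_{p,E}$. So~\eqref{eq:conv} and~\eqref{eq:gron} show that
\begin{equation}\label{eq:eps}
\|\epsilon\|_{p,E}\lesssim\tau^\alpha .
\end{equation}

\emph{Step 3: linearization.} Let $g_k=G(\hat Y_k)-G(Z_k)-D_k\epsilon_k$. By~\eqref{eq:HG} and~\eqref{eq:eps}, $\|g\|_{2,\G_V}\lesssim\tau^{\alpha(1+\beta)}$. Equation~\eqref{eq:err} becomes
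\[
\epsilon=\cT(\cI g+f+\psi^1*w+\psi^2*w).
\]
Since $Y_N=Z_M+\epsilon_M+\Delta_M$, \eqref{eq:Hphi}, \eqref{eq:eps} and~\eqref{eq:T} imply
\begin{align*}
\E[\varphi(Y_N)]-\E[\varphi(Z_M)]&=\E[\varphi'(Z_M)\epsilon_M]+O(\tau+\tau^{\alpha(1+\beta)})\\
&=\cL(\psi^1)+\cL(\psi^2)+O(r_N+\tau^{\alpha(1+\beta)}).
\end{align*}
The last term is $O(r_N^{(1+\beta)/2})$. So is $\cL(\psi^2)$, by~\eqref{eq:psi} and Corollary~\ref{cor:key}(ii). It remains to check that $\psi^1$ satisfies condition (i) of Corollary~\ref{cor:key}. If $\gamma>0$, this follows from $\sum_k\|\psi^1_{k,m}\|_{4,R_E}\lesssim\tau^{-\gamma/2}$.

\emph{Step 4: the case $\gamma=0$.} Fix $m$. We claim that every interval $I\subseteq\{0,\dots,m-1\}$ satisfies
\begin{equation}\label{eq:block}
\Big\|\sum\nolimits_{k\in I}\psi^1_{k,m}\Big\|_{4,R_E}\lesssim1 .
\end{equation}
Let $\|(0,b)\|_{\G_E}\le1$ and $k_0<m$. In the sum $\sum_{k=k_0}^{m-1}\mathbf 1_{\{\ul k<\ul m\}}S^{\ul m-\ul k}b$, each power $S^n$ with $1\le n\le\ul m-\ul{k_0}$ occurs twice, except possibly the last one. By Lemma~\ref{lem:kernel}(iii), this sum and $\sum_{k=k_0}^{m-1}P_{m-k}b$ are both equal to $\tau^{-1}\int_0^{(m-k_0)\tau}e^{tA}b\,dt+O(1)$. Taking differences in $k_0$, we obtain $\|\sum_{k\in I}K_{k,m}b\|_{R_E}\lesssim1$. We apply this with $b$ a multiple of $B(Y_{\ul m})$. By~\eqref{eq:reg}, \eqref{eq:eps} and the bound on $\Delta$,
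\[
\|Y_{\ul m}-Y_{\ul k}\|_{4,E}\lesssim((m-k)\tau)^{1/2}+\min\Big\{1,\frac{m-k}{k+1}\Big\}\lesssim\Big(\frac{m-k}m\Big)^{1/2}.
\]
With~\eqref{eq:K} this gives $\sum_{k<m}\|K_{k,m}(B(Y_{\ul k})-B(Y_{\ul m}))\|_{4,R_E}\lesssim1$, and~\eqref{eq:block} follows.

Now fix $j$ and number the intervals of $\mathcal D_j$ leftwards as $I_0,I_1,\dots$, starting from the one that contains $m-1$. For $I_0$ and $I_1$ we use~\eqref{eq:block}. For $i\ge2$, \eqref{eq:psi} gives $\sum_{k\in I_i}\|\psi^1_{k,m}\|_{4,R_E}\lesssim1/(i-1)$. These bounds are square summable, so condition (i) holds.
\end{proof}

\subsection{Weak convergence result}

\begin{theorem}\label{thm:general}
In the setting of Subsection~\ref{sec:setting}, both methods in~\eqref{eq:scheme} satisfy, for all $N\in\N$,
\[
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\lesssim r_N^{(1+\beta)/2}.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:step} to $Y^N$, and then to the exponential method with $2N,4N,\dots$ steps. By Proposition~\ref{prop:strong}, $\E[\varphi(Z^M_M)]\to\E[\varphi(X_T)]$ as $M\to\infty$. The weak error is therefore at most a constant times $\sum_{i\ge0}r_{2^iN}^{(1+\beta)/2}\lesssim r_N^{(1+\beta)/2}$.
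\end{proof}

\section{Lower bounds for weak errors}

We finally prove the optimality statements (b) and (c) from the introduction. Throughout this section $T=1$ and $h=1/N$, and $c$ denotes positive constants that do not depend on $N$.

\subsection{Lower bounds for H\"older continuous derivatives}\label{sec:lower1}

Br\'ehier~\cite{B20} showed that for merely Lipschitz continuous test functions the weak order can drop to the strong order. The next result covers the scale between this case and $\beta=1$. The comparison of variances in its proof is as in~\cite[Section~9]{JK}.

Let $\gamma\in(0,1)$, $\beta\in(0,1]$ and $H=U=\ell^2(\N_0)$, with unit vectors $e_j$. Put $\lambda_j=2^j$ and $\delta_j=\lambda_j^{-\alpha}$, and let
\[
Ae_j=-\lambda_je_j,\quad Be_j=\lambda_j^{\gamma/2}e_j,\quad F=0,\quad\xi=0,\quad\Phi(x)=\sum_j\delta_j^{1+\beta}\big(1-\cos(x_j/\delta_j)\big).
\]

\begin{proposition}\label{prop:lower1}
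We have $(0,B)\in\G_H$ and $\Phi\in C^{1,\beta}_b(H,\R)$. For both methods and all $N\in\N$,
\begin{equation}\label{eq:low}
\E[\Phi(X_{nh})]-\E[\Phi(Y^N_n)]\ge c\,N^{-(1-\gamma)(1+\beta)/2},\qquad1\le n\le N .
\end{equation}
Moreover, there are two examples with $(F,B)\in C^{1,\beta}_b$ in which the weak error at time $1$ obeys the same lower bound for large $N$. In the first, $B$ is constant and the test function is linear. In the second, $F=0$ and the test function is quadratic.
\end{proposition}

\begin{proof}
First, $\|e^{tA}B\|^2_{HS}=\sum_j2^{j\gamma}e^{-2^{j+1}t}\lesssim t^{-\gamma}$. The gradient $\nabla\Phi(x)=(\delta_j^\beta\sin(x_j/\delta_j))_j$ is bounded, and
\[
\|\nabla\Phi(x)-\nabla\Phi(y)\|_H^2\le\sum_j\delta_j^{2\beta}\min\{2,|x_j-y_j|/\delta_j\}^2\lesssim\|x-y\|_H^{2\beta}.
\]
The last step is immediate for $\beta=1$. For $\beta<1$, bound $|x_j-y_j|$ by $\|x-y\|_H$ and sum two geometric series.

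The $j$-th coordinates of $X_{nh}/\delta_j$ and $Y^N_n/\delta_j$ are centered Gaussian variables. Let $s\in[e^{-h\lambda_j},(1+h\lambda_j)^{-1}]$ be the $j$-th eigenvalue of $S$. The two variances are
\[
v_j=\frac{1-e^{-2\lambda_jnh}}2,\qquad v_j'=h\lambda_j\,\frac{1-s^{2n}}{s^{-2}-1}\le\frac{1-e^{-2\lambda_jnh}}{2+h\lambda_j}.
\]
The left hand side of~\eqref{eq:low} equals $\sum_j\delta_j^{1+\beta}(e^{-v_j'/2}-e^{-v_j/2})$, and all summands are nonnegative. For the $j$ with $h\lambda_j\in[1,2)$ we have $v_j-v_j'\ge(1-e^{-2})/6$ and $\delta_j\ge(h/2)^\alpha$. This proves~\eqref{eq:low}.

For the two further examples, add a real coordinate $y$ with $y_0=0$, on which $A$ acts as $-1$. Let
\[
dy_t=[-y_t+\Phi(X_t)]\,dt\qquad\text{or}\qquad dy_t=-y_t\,dt+\sqrt{1+\Phi(X_t)}\,dW^0_t,
\]
where $W^0$ is an independent Brownian motion. The test function is $y^\kappa$, with $\kappa=1$ in the first case and $\kappa=2$ in the second. Since $\Phi$ is bounded and nonnegative, $\sqrt{1+\Phi}\in C^{1,\beta}_b$. The exact and the approximate expectations are
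\[
\int_0^1e^{-\kappa(1-t)}\big(\kappa-1+\E[\Phi(X_t)]\big)\,dt,\qquad h\sum_{n<N}e^{-\kappa(1-nh)}\big(\kappa-1+\E[\Phi(Y^N_n)]\big)+O(h).
\]
The integrand is nondecreasing in $t$, so by~\eqref{eq:low} the difference is at least $c\,h^{\alpha(1+\beta)}-O(h)$. The claim follows because $\alpha(1+\beta)<1$.
\end{proof}

\subsection{A logarithmic lower bound for $\gamma=0$}

The generator in the next example is diagonal with respect to a conditional basis. This device for producing counterexamples is due to Baillon \& Cl\'ement~\cite{BC}.

\begin{proposition}\label{prop:lower2}
For every $\varepsilon\in(0,1)$ there is an example in the setting of Theorem~\ref{thm:main}, with $\gamma=0$, $B=0$, $F$ smooth with bounded derivatives and $\varphi$ linear, in which the linear-implicit method satisfies
\[
\varphi(X_1)-\varphi(Y^N_N)\ge c\,N^{-1}(\log N)^{1-\varepsilon}\qquad\text{for all large }N.
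\]
\end{proposition}

\begin{proof}
Fix $a\in(1-\varepsilon,1)$ and let $\mathcal H=L^2((0,\pi),\theta^a\,d\theta)$. By Babenko's theorem~\cite{Bab}, the functions $e_j=\cos(j\theta)$, $j\ge0$, form a Schauder basis of $\mathcal H$. The coefficients of $v=\sum_jv_je_j$ are its Fourier cosine coefficients, so $|v_j|\lesssim\|v\|_{\mathcal H}$ by the Cauchy--Schwarz inequality. For $\operatorname{Re}\omega>0$ we have
\[
\sum_j\big|e^{-2^j\omega}-e^{-2^{j+1}\omega}\big|\le\frac{|\omega|}{\operatorname{Re}\omega}\,e^{-\operatorname{Re}\omega}.
\]
Summation by parts thus shows that $e^{tA_0}v=\sum_je^{-2^jt}v_je_j$ defines an exponentially stable analytic $C_0$-semigroup on $\mathcal H$.

Let $b=1-\varepsilon/2$ and $x(\theta)=\theta^{-b}$, so that $x\in\mathcal H$. For $j\ge1$ its coefficients are $x_j=\frac2\pi j^{b-1}\int_0^{j\pi}\theta^{-b}\cos\theta\,d\theta$, and the integral tends to $\Gamma(1-b)\sin(\pi b/2)>0$. Hence
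\begin{equation}\label{eq:coef}
\sum\nolimits_{j\le J}x_j^2\ge c\,J^{1-\varepsilon}\qquad\text{for large }J.
\end{equation}
Put $\Psi(t)=\|e^{tA_0}x\|^2_{\mathcal H}$, and choose $\chi\in C_c^\infty(\R)$ with $\chi(r)=r$ on $[0,\sup\Psi]$. On $H=\mathcal H\times\R$ let
\[
A(v,y)=(A_0v,-y),\quad F(v,y)=\big(0,\,y+\chi(\|v\|^2_{\mathcal H})\big),\quad\xi=(x,0),\quad\varphi(v,y)=y .
\]
Then $\varphi(X_1)=\int_0^1\Psi(t)\,dt$. The first component of $Y^N_n$ is $v^n=\E[e^{h\sigma_nA_0}x]$, and
\[
\varphi(Y^N_N)=\frac h{1+h}\sum_{n=0}^{N-1}\|v^n\|_{\mathcal H}^2=h\sum_{n=1}^N\big(\E[\Psi(h\sigma_n)]-\Sigma_n\big)+O(h),
\]
where $\Sigma_n=\E\|e^{h\sigma_nA_0}x-v^n\|^2_{\mathcal H}$. Since $|\Psi(t)-\Psi(1)|\lesssim|t-1|$, and $h\sigma_N$ has mean $1$ and variance $h$, \eqref{eq:gamma} shows that $h\sum_{n=1}^N\E[\Psi(h\sigma_n)]=\int_0^1\Psi(t)\,dt+O(h)$. Therefore
\[
\varphi(X_1)-\varphi(Y^N_N)=h\sum_{n=1}^N\Sigma_n+O(h).
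\]
Let $j\le\log_2N$ and $u=2^jh\le1$. For every integer $n\in(\frac1{2u},\frac1u]$, the $j$-th coefficient alone gives
\[
\Sigma_n\ge c\,x_j^2\operatorname{Var}(e^{-u\sigma_n})=c\,x_j^2\big[(1+2u)^{-n}-(1+u)^{-2n}\big]\ge c\,x_j^2\,\frac{e^{-2un}\,nu^2}{1+2u}\ge c\,x_j^2\,u .
\]
There are at least $1/(4u)$ such $n$. For different $j$ these ranges are disjoint subsets of $\{1,\dots,N\}$. Hence $\sum_{n=1}^N\Sigma_n\ge c\sum_{j\le\log_2N}x_j^2$, and~\eqref{eq:coef} finishes the proof.
\end{proof}

\end{document}
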